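# Exact limits on the steepest-descent nucleation rate near and far from the critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** The steady-state nucleation rate is compared with its steepest-descent value for droplet free energies made of a bulk term, nonnegative surface terms, and Fisher's logarithm with exponent $\tau\ge2$. The range of the ratio of the two rates is found exactly. Both ends are given by gamma functions and are reached when the similarity number $\lambda_Z$ vanishes. For $\tau=2.2$ the ends are $0.963$ and $1.019$ if the size diffusion coefficient falls no faster than $R^{-2}$. The lower end drops to $0.880$ for $R^{-3}$. For Fisher's model, an elementary corrected formula is proved to be accurate to $0.26\%$ for every $\lambda_Z$ and every nonincreasing power law of the diffusion coefficient. The bounds are carried over to the discrete Becker–Döring rate and to droplets with Gaussian shape modes.

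---

The decay of a supersaturated vapor is usually described either by the classical theory of Becker and Döring [1] and Zeldovich [2] or by the field theory of Langer [3] (see [4] for reviews). In the classical theory, droplets diffuse in radius with a coefficient $B(R)$, and the steady flux $J$ is given by

$$
J^{-1}=\int_0^\infty\frac{dR}{B(R)f_0(R)},\qquad f_0\propto e^{-\beta\Delta F(R)} . \tag{1}
$$

Here $\beta=1/k_BT$ and $\Delta F$ is the work of formation of a droplet. In both theories a closed formula is obtained by steepest descent, which is justified only asymptotically.

Bravina and Zabrodin [5,6] examined this step near the critical point. They used the similarity number $\lambda_Z=R_c\sqrt{4\pi\sigma\beta}$, where $R_c$ is the critical radius and $\sigma$ the surface tension. They found that steepest descent fails in the capillary approximation for $\lambda_Z\lesssim2$. With Fisher's logarithmic term [7] included in $\Delta F$, it agreed with a numerical integration of (1) to $5\%$, even at small $\lambda_Z$. That estimate concerns one free energy and one value of $\tau$, and the size dependence of $B$ was not specified.

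In this paper we determine the best possible error bounds for a whole class of free energies and growth laws. We then give a formula whose proved error is about twenty times smaller than $5\%$.

We consider the free energies

$$
\beta\Delta F=-cR^3+\sum_i c_iR^{s_i}+3\tau\ln\frac R{r_0},\qquad c>0,\quad c_i\ge0,\quad 0<s_i\le2, \tag{2}
$$

where $r_0$ is the molecular radius. Fisher's model has the single surface term $4\pi\sigma\beta R^2$ and $\tau\approx2.2$; the field theory gives $\tau=7/3$ [8]. Since $R^{-2}\Delta F'$ is decreasing, $\Delta F$ has a unique maximum, at $R_c$. With $r=R/R_c$, we allow the growth laws

$$
w(r)\equiv\frac{B(R_c)}{B(R)}=\sum_jw_jr^{\omega_j},\qquad w_j\ge0,\quad\sum_jw_j=1,\quad0\le\omega_j\le\Omega . \tag{3}
$$

Attachment rates proportional to $R^2$ (free molecular flow) and to $R$ (diffusion) give $\omega=2$ and $\omega=3$. If the Gibbs factor is assigned to the distribution in molecule number instead, the Jacobian is absorbed in $B$, and the same laws give $\omega=0$ and $\omega=1$. Mechanisms acting in series give a sum.

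Eliminating $c$ by $\Delta F'(R_c)=0$, we have

$$
U\equiv\beta[\Delta F(R_c)-\Delta F(R)]=\tau u_0+\sum_iK_iu_{s_i},\qquad
u_s=\frac9{3-s}\left(\frac{r^3-1}3-\frac{r^s-1}s\right), \tag{4}
$$

with $K_i=s_i(3-s_i)c_iR_c^{s_i}/9$ and $u_0=r^3-1-3\ln r$. Put

$$
K=\tau+\sum_iK_i,\qquad p=\tau/K,\qquad q=1-p .
$$

Then $U''(1)=9K$, which equals $9\tau+2\lambda_Z^2$ in Fisher's model. The steepest-descent rate of [5] and its ratio to the exact rate are

$$
J_Z=\frac{B(R_c)f_0(R_c)}{R_c}\sqrt{\frac{9K}{2\pi}},\qquad
G\equiv\frac{J_Z}J=\sqrt{\frac{9K}{2\pi}}\int_0^\infty w\,e^{-U}dr . \tag{5}
$$

Let $G_{s,\omega}(K)$ denote $G$ for $U=Ku_s$ and $w=r^\omega$. Throughout, $a=(1+\omega)/3$. The purely logarithmic case is elementary:

$$
\ln G_{0,\omega}(K)=\mu_a(K)\equiv\ln\Gamma(K+a)+K-\left(K+a-\tfrac12\right)\ln K-\tfrac12\ln2\pi . \tag{6}
$$

We write $g(K)=\min_a\mu_a(K)$.

Our main result is the following. *Let $\tau\ge2$, $\Omega\ge2$ and $A=(1+\Omega)/3$. For all free energies (2) and growth laws (3),*

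$$
e^{-\mu_A(\tau)}\le\frac J{J_Z}\le e^{-g(\tau)} . \tag{7}
$$

*Every value in this interval, including both ends, occurs when the surface terms vanish.*

The proof uses three known facts, in which $\psi=\Gamma'/\Gamma$.

(i) The Stirling remainder $\mu_1(K)$ is convex, and [9]

$$
\frac1{12K}-\frac1{360K^3}<\mu_1<\frac1{12K},\qquad -\mu_1'>\frac1{12K^2}-\frac1{120K^4}.
$$

(ii) For $m>0$ the function

$$
\delta(m)\equiv\psi(m+\tfrac12)-\ln m=\int_0^\infty e^{-mt}\left[\frac1t-\frac1{2\sinh(t/2)}\right]dt
$$

is positive, decreasing, convex, and less than $1/(24m^2)$. Indeed, the bracket lies between $0$ and $t/24$.

(iii) $\psi'(k)e^{\psi(k)}<1$ for $k>0$ [10].

We also use repeatedly that $\ln G$ is convex in $\omega$ when $w=r^\omega$, by Hölder's inequality.

We begin with the capillary approximation, $\tau=0$ and $K=2\lambda_Z^2/9$, which will serve as a majorant for the other models. Write $C_\omega=G_{2,\omega}$. Dropping the middle term of $u_2=3r^3-\frac92r^2+\frac32$ gives

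$$
C_\omega(K)\ge\sqrt{K/2\pi}\;e^{-3K/2}\,\Gamma(a)\,(3K)^{-a}, \tag{8}
$$

with asymptotic equality as $K\to0$. Thus $J_Z/J\propto\lambda_Z^{(1-2\omega)/3}$ at small $\lambda_Z$. The capillary formula overestimates the rate there if $\omega>1/2$ and underestimates it if $\omega<1/2$.

For upper bounds, write the integral of $r^\omega$ over the set $\{r>0:\frac23u_2\le z\}$ as $2\sqrt{z/3}\,\ell_\omega(z)$. Integration over level sets shows that $C_\omega$ is the mean of $\ell_\omega(z)$ for the probability density proportional to $z^{1/2}e^{-3Kz/2}$. The means of $z$ and $z^2$ are $1/K$ and $5/(3K^2)$.

For $z=\sin^23\phi$ with $0\le\phi\le\pi/6$, the set has the endpoints $r_\pm=\frac12+\cos(\frac\pi3\mp2\phi)$. They satisfy $r_+^3-r_-^3=\frac32(r_+^2-r_-^2)$, and so

$$
\ell_0=\frac{3\sin2\phi}{2\sin3\phi}={}_2F_1\!\left(\tfrac16,\tfrac56;\tfrac32;z\right)=1+\tfrac5{54}z+\cdots,\qquad
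\ell_2=\frac{3\cos^3\phi}{4\cos^2\phi-1}\le1 .
$$

The last inequality is $(1-\cos\phi)(3\cos^2\phi-\cos\phi-1)\ge0$. The series has positive coefficients and sums to $3\sqrt3/4$ at $z=1$. For $z>1$ the set is $(0,r_+]$, and $\ell_0\propto r_+/\sqrt z$ decreases. Hence, for all $z$,

$$
\ell_0\le1+0.3z,\qquad \ell_0\le1+\tfrac5{54}z+0.207z^2 .
$$

For $z>1$ we also have $\ell_2^2=r_+^6/(12z)$, and $r_+^3$ is concave in $z$. Its tangents at $z=1$ and $z=5$ give $r_+^3\le\frac{15}8+\frac32z$ and $r_+^3\le3+z$. Using the first for $z\le\frac32$ and the second for $z\ge\frac32$, we obtain $\ell_2^2\le1+z/12$. Therefore, for all $K>0$,

$$
C_0\le1+\frac{0.3}K,\qquad C_0\le1+\frac5{54K}+\frac{0.345}{K^2},\qquad C_2\le1+\frac1{24K}. \tag{9}
$$

Since $u_2'=9(r^2-r)$, integration by parts gives $C_1\le C_2$ and

$$
C_{\omega+1}=C_\omega+\frac{\omega-1}{9K}\,C_{\omega-2}\qquad(\omega>1). \tag{10}
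$$

In particular,

$$
C_4\le\left(1+\frac2{9K}\right)C_2+\frac{C_0}{9K}\le1+\frac3{8K}+\frac{0.043}{K^2}\le e^{3/(8K)} .
$$

Convexity in $\omega$ then gives $K\ln C_\omega\le\frac1{24}+\frac{\omega-2}6$ on $[2,4]$. Together with $C_1\le C_2$, it also gives $C_{\omega-2}\le C_\omega$ for $\omega\ge3$. By (10), raising such an $\omega$ by one adds at most $(\omega-1)/9$ to $K\ln C_\omega$. Induction from $[2,4]$ yields

$$
K\ln C_\omega\le\frac1{12}+\frac{(\omega-3/2)^2}{18}\qquad(\omega\ge2). \tag{11}
$$

For $0\le\omega\le2$, Eq. (9) and convexity give $K\ln C_\omega\le0.3$.

We now compare the other surface exponents with the capillary one. With $t=\ln r$, the Hermite–Genocchi formula for divided differences gives $u_s=9\,\mathcal E(s,3)$, where

$$
\mathcal E(s,s')=t^2\iint_{\xi,\xi'\ge0,\ \xi+\xi'\le1}e^{(s\xi+s'\xi')t}\,d\xi\,d\xi' . \tag{12}
$$

This function is symmetric and convex in $(s,s')$. For $\gamma=(3+s)/5\in[\frac35,1]$, the point $(2\gamma,3\gamma)$ lies on the segment joining $(s,3)$ to $(3,s)$. Hence $u_s(r)\ge\gamma^{-2}u_2(r^\gamma)$, and the substitution $r^\gamma\to r$ gives

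$$
G_{s,\omega}(K)\le C_{3a/\gamma-1}(K/\gamma^2).
$$

For $\omega\ge2$, Eq. (11) bounds $K\ln G_{s,\omega}$ by $\gamma^2/12+(3a-\frac52\gamma)^2/18$. This is convex in $\gamma$, and comparing the endpoints shows that it is largest at $\gamma=\frac35$. Thus

$$
K\ln G_{s,0}\le0.3,\qquad K\ln G_{s,\omega}\le0.03+\tfrac12\left(a-\tfrac12\right)^2\quad(\omega\ge2). \tag{13}
$$

For the logarithmic term we put $y=r-1$ and note that

$$
u_0=\tfrac92y^2+D(y),\qquad D(y)=3\int_0^y\frac{v^3\,dv}{1+v}\ge0 . \tag{14}
$$

Consequently $G_{0,0}\le1$.

We can now prove the left inequality in (7). By linearity in $w$ and convexity in $\omega$, it suffices to treat $w=1$ and $w=r^\Omega$. Hölder's inequality applied to (4) gives

$$
\ln G\le p\,\mu_a(K)+\sum_i\frac{K_i}K\ln G_{s_i,\omega}(K). \tag{15}
$$

For $w=1$ the right side is at most $0.3pq/\tau\le0.075/\tau$, which is less than $\mu_1(\tau)$ by (i). Moreover $\mu_1\le\mu_A$, because (ii) gives

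$$
\partial_a\mu_a(K)=\delta(K+b)+\ln(1+b/K)>0,\qquad b=a-\tfrac12\ge\tfrac12 . \tag{16}
$$

Next let $2\le\omega\le5$, so that $\frac12\le b\le\frac32<K$. By (i) and (16), $\mu_a$ is convex in $K$, whence

$$
\mu_a(\tau)\ge\mu_a(K)-qK\mu_a'(K).
$$

In view of (13) and (15), the bound $\ln G\le\mu_a(\tau)$ follows if

$$
K(\mu_a-K\mu_a')\ge0.03+\tfrac12b^2 . \tag{17}
$$

At $a=1$ the left side exceeds $\frac16-\frac1{90K^2}>0.163$, and the right side is $0.155$. By (16), the $a$-derivative of the left side is at least

$$
K\left[\ln\left(1+\frac bK\right)+\frac b{K+b}\right]\ge\frac{2bK}{K+b}\ge b .
$$

This proves (17).

Larger $\omega$ are reached in steps of three. Convexity of $r^s$ in $s$ gives $rU'\ge3K(r^3-1)$. Multiplying by $r^\omega e^{-U}$ and integrating by parts, we find that the step $\omega\to\omega+3$ multiplies $G$ by at most $1+a/K\le1+a/\tau$. It multiplies $e^{\mu_a(\tau)}$ by exactly $1+a/\tau$. The left inequality in (7) is proved.

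For the right inequality we use the Gibbs–Bogoliubov variational principle. The minimum defining $g(K)$ is attained at $K+a=k$, where $\psi(k)=\ln K$. Put $m=k-\frac12$. For $K\ge2$ we have $m>1.9$, since $\psi(2.4)<\ln2$ by (ii). Differentiation gives

$$
g'(K)=\frac{K-m}K . \tag{18}
$$

By (iii), $dK/dm<1$, and by (ii), $K-m$ is positive and tends to zero. So $g'$ is positive and decreasing, and $g$ is concave.

Take the trial distribution in which $Kr^3$ is a gamma variable of shape $k$. Then $\langle\ln r\rangle=0$, and concavity of the logarithm gives $\langle\ln w\rangle\ge0$. Also

$$
\langle u_0\rangle=\frac{k-K}K=\frac1{2K}-g'(K).
$$

Jensen's inequality applied to (5) yields

$$
\ln G\ge g(K)-\sum_iK_i\langle u_{s_i}-u_0\rangle . \tag{19}
$$

The essential estimate is

$$
\langle u_s\rangle\le\frac1{2K}\qquad(0\le s\le2,\ K\ge2). \tag{20}
$$

It holds at $s=0$, and $u_s$ is convex in $s$ by (12). Only $s=2$ remains. With $Y=\Gamma(k+\frac23)/\Gamma(k)$, this case reads

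$$
K^{1/3}Y-\tfrac13K\ge\tfrac23m+\tfrac29 .
$$

At fixed $Y$, the left side increases with $K$ up to $K=Y^{3/2}$. Since $\psi$ is increasing, $m<K\le Y^{3/2}$. We may therefore replace $K$ by $m$, and must show that

$$
\Theta(m)\equiv\frac{m^{1/3}\,\Gamma(m+7/6)}{(m+2/9)\,\Gamma(m+1/2)}\ge1 .
$$

Let $P=(m+\frac29)(m+\frac76)$ and $d=\frac m3+\frac{19}{54}$. Then

$$
\left[\frac{\Theta(m)}{\Theta(m+1)}\right]^3=\frac{m(P+d)^3}{(m+1)P^3},\qquad 3md=P-d+\frac5{54}.
$$

The second identity gives

$$
\begin{aligned}
m(P+d)^3-(m+1)P^3&=\tfrac5{54}\left(P^2+Pd+\tfrac13d^2\right)-\tfrac23d^2\left(P+\tfrac12d\right)\\
&\ge\tfrac1{54}\left(P+\tfrac12d\right)\left(m^2-\tfrac23m-\tfrac{739}{324}\right).
\end{aligned}
$$

This is positive for $m\ge1.9$. Hence $\Theta(m)>\Theta(m+1)>\cdots\to1$, which proves (20).

From (19), (20) and the concavity of $g$,

$$
\ln G\ge g(K)-(K-\tau)g'(K)\ge g(\tau). \tag{21}
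$$

This completes the proof of (7).

Without surface terms, $K=\tau$ and $G=e^{\mu_a(\tau)}$. The left end of (7) is then attained at $\omega=\Omega$. The right end is attained at $a=k-\tau$, which lies in $(0.4,0.5)$ because $k-K$ increases and exceeds $0.4$ at $K=2$. The corresponding $\omega$ is allowed by (3), and continuity in $\omega$ supplies the intermediate values. In Fisher's model all these values are limits as $\lambda_Z\to0$.

The bounds have a simple size. From (ii) and (18), $g'<1/(24m^2)$ and $m>0.988K$. Since $dK<dm$ and $g(\infty)=0$, we get $-g<1/(24m)<1/(23.7K)$. For $\Omega=2$, Eq. (7) therefore implies

$$
-\frac1{12\tau}<\ln\frac J{J_Z}<\frac1{23.7\,\tau}. \tag{22}
$$

At $\tau=2.2$ the exact ends are $0.963$ and $1.019$ to three decimals. This proves and sharpens the $5\%$ estimate of [5] for $\Omega=2$. For $B\propto R^{-3}$, however, $J/J_Z\to0.880$ as $\lambda_Z\to0$, so that estimate does not hold for every growth law.

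Equations (13), (15) and the first inequality in (21) also give a bound that improves away from the critical point:

$$
-\frac{0.3}K\le\ln\frac J{J_Z}\le\frac1{11K}\qquad(\Omega=2,\ K\ge2,\ \tau\ge0).
$$

Some sign condition on the $c_i$ is necessary. For $\beta\Delta F=\tau(3\ln r-9r+\frac92r^2-r^3)$ the maximum is degenerate, and $J_Z=0$ although $J>0$.

We turn to a more accurate formula for Fisher's model. If $B\propto R^{-\omega}$ with $\omega\ge0$, the integrand of (1) is that of a model with constant $B$ and exponent $\tau+\omega/3$. We make this replacement first, and compute $R_c$, $\lambda_Z$ and $J_Z$ from the new exponent, again called $\tau$. Put $\Lambda=9\tau+2\lambda_Z^2$. *Then, for all $\tau\ge2$ and $\lambda_Z\ge0$,*

$$
\left|\frac{J_Z}J-G_1\right|\le\frac1{(9\tau)^2},\qquad
G_1=1+\frac{10\lambda_Z^4}{3\Lambda^3}-\frac{9\tau}{4\Lambda^2}. \tag{23}
$$

The expression $G_1=1+\frac{5q^2}{6\Lambda}-\frac p{4\Lambda}$ is the usual next order of Laplace's method. The content of (23) is its explicit and uniform remainder. For a Fisher exponent of $2.2$, the rate $J_Z/G_1$ is correct to $0.26\%$ for every $\omega\ge0$, and to $0.13\%$ for $\omega=3$.

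To prove (23), let brackets now denote a Gaussian average over $y$ with mean zero and variance $1/\Lambda$. Note that $\Lambda\ge18$ and $\tau=p\Lambda/9$. By (14),

$$
G=\langle\chi\,e^{-\epsilon y^3}\rangle,\qquad\epsilon=q\Lambda/3,
$$

where $\chi=e^{-\tau D}$ for $y>-1$ and $\chi=0$ otherwise.

For $0<y<1$ write $D(\pm y)=D_e\mp D_o$, where

$$
D_e=3\sum_{j\ge2}\frac{y^{2j}}{2j},\qquad D_o=3\sum_{j\ge2}\frac{y^{2j+1}}{2j+1}.
$$

We have

$$
e^{-4D_e/3}=(1-y^2)^2e^{2y^2}=\sum_{j\ge0}\frac{2^j(j-1)(j-4)}{4\,j!}\,y^{2j}\ge1-y^4-\tfrac23y^6 .
$$

Bernoulli's inequality then gives $e^{-\tau D_e}\ge1-\tau(\frac34y^4+\frac12y^6)$. Termwise comparison also gives

$$
D_o\le\left(\tfrac35y^5+\tfrac37y^7\right)(1+\tau D_e)\le\left(\tfrac35y^5+\tfrac37y^7\right)e^{\tau D_e}.
$$

The even part of $\chi e^{-\epsilon y^3}$ is $e^{-\tau D_e}\cosh(\epsilon y^3-\tau D_o)$. Since the hyperbolic cosine is at least $1+\frac12\epsilon^2y^6-\epsilon\tau y^3D_o$, the even part is at least

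$$
\left[1-\tau\left(\tfrac34y^4+\tfrac12y^6\right)\right]\left(1+\tfrac12\epsilon^2y^6\right)-\epsilon\tau\left(\tfrac35y^8+\tfrac37y^{10}\right).
$$

This polynomial is negative for $|y|\ge1$, so the bound holds for all $y$. Averaging,

$$
G_1-G\le\frac p{\Lambda^2}\left[\frac56+q\left(\frac73+\frac{15}\Lambda\right)+q^2\left(\frac{35}8+\frac{385}{12\Lambda}\right)\right]
\le\frac{p^3(5+19q+37q^2)}{6\,(9\tau)^2}.
$$

Finally, $p^{-3}\ge1+3q+6q^2+10q^3\ge(5+19q+37q^2)/6$ on $[0,1)$. This gives one half of (23).

For the other half, put $E=e^{-\epsilon y^3}$ for $y>-1$ and $E=2$ otherwise. Then

$$
\chi E=E-(1-\chi)-(E-1)(1-\chi).
$$

For $y>0$ we have $E(-y)-1\ge1-E(y)\ge0$ and $1-\chi(-y)\ge1-\chi(y)\ge0$. The product $(E-1)(1-\chi)$ therefore has a nonnegative average, and $G\le\langle E\rangle-\langle1-\chi\rangle$.

Extending the cubic integral down to $y=-1/q$ and rescaling by $q$, we obtain from (9)

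$$
\langle E\rangle\le C_0(K/q^2)+e^{-\Lambda/2}\le1+\frac{5q^2}{6\Lambda}+\frac{28q^4}{\Lambda^2}+e^{-\Lambda/2}.
$$

The final bound is immediate if $q=0$.

Next put $X=\tau(\frac34y^4-\frac35y^5)$. By (14), $\tau D\ge\max(X,0)$ for $y>-1$. Hence $1-\chi\ge X-X^2/2$ for all $y$, and

$$
\langle1-\chi\rangle\ge\frac p{4\Lambda}-\frac{p^2}{\Lambda^2}\left(\frac{35}{96}+\frac{21}{10\Lambda}\right)\ge\frac p{4\Lambda}-\frac{p^2}{2\Lambda^2}.
$$

Since $\Lambda^2e^{-\Lambda/2}<0.05$, we arrive at

$$
(9\tau)^2(G-G_1)\le28p^2q^4+\tfrac12p^4+0.05 .
$$

The first two terms are at most $0.62+0.10$ for $p\le\frac23$, and at most $0.16+0.5$ for $p\ge\frac23$. This proves (23).

Equation (1) is itself a continuum approximation [4,11]. Put $n=(R/r_0)^3$ and $W(n)=(dR/dn)/(Bf_0)$, so that $J^{-1}=\int_0^\infty W\,dn$. The corresponding Becker–Döring rate is given by $J_{BD}^{-1}=\sum_{n\ge1}W(n)$.

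Expanding the exponential of the surface terms writes $W$ as a positive combination of the functions $n^{\nu'-1}e^{-hn}$, with $\nu'\ge\nu\equiv\tau+\frac13$. Here $h=cr_0^3$, which for an ideal vapor is the logarithm of the supersaturation. For each such function, Poisson summation gives

$$
\sum_{n\ge1}n^{\nu'-1}e^{-hn}=\Gamma(\nu')\sum_{l\in\mathbb Z}(h+2\pi il)^{-\nu'} .
$$

The term $l=0$ is the integral. Relative to it, every other term is at most $(h/2\pi|l|)^\nu$ in modulus. Therefore, whatever the surface terms,

$$
\left|\frac J{J_{BD}}-1\right|\le2\zeta(\nu)\left(\frac h{2\pi}\right)^\nu\qquad(\tau\ge2). \tag{24}
$$

For $\tau=2.2$ and $h\le0.25$ this is below $0.08\%$. At weak supersaturation, (7) and (23) thus describe the discrete theory as well.

The error of steepest descent was studied numerically by Cohen [12] before the work of [5]. Later treatments use either the exact quadrature or its high-barrier limit [13]. For a single surface term the quadrature is Faxén's integral, whose series and asymptotics are known [9,14]. The ratio of a gamma function to its Stirling approximation also appears as a correction factor in an escape problem [15]. Rigorous treatments of nonquadratic saddles [16] give weak-noise asymptotics. To our knowledge, neither the exact range (7) nor the uniform bound (23) has been obtained before.

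Finally we consider Langer's theory, where the logarithm arises from shape fluctuations. Let the droplet have finitely many modes $\xi_j$. At fixed $R$ let them be independent centered Gaussians of widths $v_j(R)$, diffusing with coefficients $B_j(R)$. Let $f$ be the joint equilibrium density and $f_0(R)$ its marginal.

By Dirichlet's principle, the steady flux $J_L$ is the infimum of

$$
\mathcal D=\int\Big[B(\partial_R\varphi)^2+\sum_jB_j(\partial_{\xi_j}\varphi)^2\Big]f\,dR\,d\xi
$$

over functions $\varphi$ passing from $1$ at small $R$ to $0$ at large $R$. Functions of $R$ alone give $J_L\le J$.

For the opposite bound we use Rayleigh's method of prescribed flow lines; compare Zwanzig's treatment of entropy barriers [17]. Integrate $d\varphi$ along the curves $\xi_j=x_jv_j(R)$ and average over independent standard normal $x_j$. The Cauchy–Schwarz inequality gives

$$
1\le\mathcal D\int_0^\infty\frac{dR}{f_0}\Big(\frac1B+\sum_j\frac{v_j'^2}{B_j}\Big).
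$$

Hence

$$
\frac J{1+\eta}\le J_L\le J,\qquad\eta=\sup_R\,B\sum_j\frac{v_j'^2}{B_j}. \tag{25}
$$

The parameter $\eta$ is small when the shape relaxes quickly.

Suppose that the undeformed droplet has the capillary free energy, that $\prod_jv_j\propto R^{-3\tau}$ with $\tau\ge2$, and that $B\propto R^{-\omega}$. Then $f_0$ is Fisher's distribution, and (7) and (23) hold for $J_L$ up to the factor $1+\eta$.

Langer's Gaussian formula instead freezes $\prod_jv_j$ at the capillary saddle point. It gives $C_{\omega+3\tau}(2\lambda_Z^2/9)\,J$, with $\lambda_Z$ taken at that saddle. By (8) and (25), its ratio to the true flux diverges at least as fast as $\lambda_Z^{(1-2\omega)/3-2\tau}$ when $\lambda_Z\to0$. Within this model, this proves the conclusion of [5] that the rate is overestimated unless the logarithm is included before the saddle point is located.
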